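\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\NNN}{{\mathbb N}}
\newcommand{\EEe}{{\mathcal E}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Orb}{Orb}
\newcommand{\step}[2]{\par\smallskip\textit{Step~#1.} #2\par\smallskip}

\begin{document}

\title[Generic chaos on dendrites: a short proof]
{Generic chaos and generic $\eps$-chaos on dendrites: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Snoha, \v Spitalsk\'y and Tak\'acs proved that generic chaos and generic
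$\eps$-chaos coincide on a dendrite exactly when the dendrite is completely
regular and has no point of infinite order. We give a short, self-contained
proof of both implications. Sufficiency rests on an elementary estimate for the
orbit of a subdendrite which meets its own image, and needs no fixed point
theory. Necessity is derived from one explicit map of the interval.
\end{abstract}

\maketitle

\section{Introduction and main result}\label{S:intro}

The topology of a continuum restricts the kinds of chaos which it can carry.
Dendrites, that is, locally connected continua without simple closed curves,
are a natural place to study these restrictions, because many theorems on
interval maps hold on some dendrites and fail on others. For instance, weak
mixing implies mixing on the interval but not on every dendrite \cite{HM14}.
This paper concerns a theorem on generic chaos for which the dividing line is
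known exactly.

Let $f$ be a continuous selfmap of a compact metric space $(X,d)$. A pair
$(x,y)\in X^2$ is a \emph{Li-Yorke pair} if
\[
 \liminf_{n\to\infty} d(f^n(x),f^n(y))=0
 \qquad\text{and}\qquad
 \limsup_{n\to\infty} d(f^n(x),f^n(y))>0,
\]
and an \emph{$\eps$-Li-Yorke pair} if, in addition, the upper limit exceeds
$\eps$. Following Lasota (see \cite{Pio85}), one calls $f$ \emph{generically
chaotic} if the Li-Yorke pairs form a residual subset of $X^2$. If the
$\eps$-Li-Yorke pairs do so, $f$ is \emph{generically $\eps$-chaotic}.

Snoha \cite{Sno90} showed that every generically chaotic interval map is
generically $\eps$-chaotic for some $\eps>0$, and Tak\'acs \cite{Tak16} extended
this to graphs. Murinov\'a \cite{Mur00} found a counterexample on the
$\omega$-star. The question was then settled for all dendrites by Snoha,
\v Spitalsk\'y and Tak\'acs \cite{SST}. To state their result, call a dendrite
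$D$ \emph{completely regular} if none of its nondegenerate subcontinua has empty
interior, and define the \emph{order} of $x\in D$ as the number of components of
$D\setminus\{x\}$.

\begin{maintheorem}[\cite{SST}]\label{T:main}
For a dendrite $D$, the following two conditions are equivalent.
\begin{enumerate}
\item A continuous map $f\colon D\to D$ is generically chaotic if and only if
 it is generically $\eps$-chaotic for some $\eps>0$.
\item $D$ is completely regular and each of its points has finite order.
\end{enumerate}
\end{maintheorem}

Our aim is to give a short proof of this theorem. The only earlier proof we know
of is the original one, and we now describe what we take from it and what we
replace.

For (2)~$\Rightarrow$~(1) we keep the plan of \cite{Sno90,Tak16,SST}. One shows
that invariant nondegenerate subdendrites cannot be arbitrarily small, and
deduces a uniform positive lower bound for $\limsup_n\diam f^n(E)$ over all
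nondegenerate subdendrites $E$. In \cite{SST} this deduction is the longest part
of the work. It uses a dichotomy for fixed points of dendrite maps from
\cite{BFMOT} and a case analysis according to the periodic points and the number
of components of the orbit of $E$. We replace all of it by the inequality
\[
 \lim_{n\to\infty}\diam\bigcup_{i\ge n}f^i(E)\ \le\
 4\limsup_{n\to\infty}\diam f^n(E)
\]
of Lemma~\ref{L:orbit}. It comes from Lemma~\ref{L:key}, which is proved by
looking at the image of a single cutpoint. (For trees and graphs, the iterates
of subcontinua are described in detail in \cite{Mat13,JO26}; we do not use those
results.) To exclude small invariant subdendrites we follow the pigeonhole and
Baire category scheme of \cite[Section~4]{SST}, whose main step becomes a quick
consequence of Lemma~\ref{L:orbit}.

For (1)~$\Rightarrow$~(2) we build, as in \cite{Mur00,SST}, a map with smaller
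and smaller chaotic pieces through a common point. In \cite{SST} the pieces
carry exact maps which fix pointwise a nowhere dense arc or a singleton $A$.
They are constructed from the length-expanding maps of \cite{Spi14}. We send the
whole of $A$ to one point instead. Then on each piece the map can be factored
through one and the same explicit interval map. Factoring through the interval
is a known device, see \cite{Spi14,BMS23}, and paths which run along $A$ with a
dense set of detours appear in \cite[Section~6]{SST}. We neither need nor
reprove the existence of exact maps fixing $A$.

The proof quotes only textbook topology and works with the given metric of the
dendrite. Section~\ref{S:prelim} collects three standard lemmas. The orbit
estimates are proved in Section~\ref{S:orbits} and applied in
Section~\ref{S:21} to the implication (2)~$\Rightarrow$~(1).
Section~\ref{S:interval} supplies the maps from which the converse is obtained
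in Section~\ref{S:12}.

\section{Preliminaries}\label{S:prelim}

We write $I=[0,1]$, $\NNN=\{1,2,\dots\}$ and $\NNN_0=\NNN\cup\{0\}$. A set is
\emph{nondegenerate} if it has at least two points. A family of sets is
\emph{null} if, for each $\eps>0$, all but finitely many of its members have
diameter at most $\eps$. For a map $f\colon X\to X$ and a set $E\subseteq X$ put
\[
 \Orb_f(E)=\bigcup_{n=0}^\infty f^n(E),
 \qquad
 s_f(E)=\limsup_{n\to\infty}\diam f^n(E).
\]
The set $E$ is \emph{invariant}, or \emph{$f$-invariant}, if $f(E)\subseteq E$.

Subcontinua of a dendrite $D$ are dendrites, and we call them
\emph{subdendrites}. We use two classical facts, see \cite[Chapter~X]{Nad92} or
\cite[\S51]{Kur68}.
\begin{enumerate}[label=(D\arabic*)]
\item\label{D:arc} Distinct points $x,y\in D$ are the endpoints of a unique arc
 $[x,y]$, and this arc lies in every connected set containing $x$ and $y$.
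\item\label{D:reg} The open sets with finite boundaries form a base of $D$.
\end{enumerate}
By local connectedness, components of open subsets of $D$ are open. Hence, if
$D$ is nondegenerate, every nonempty open set contains an arc.

\begin{lemma}\label{L:null}
Every family of pairwise disjoint connected subsets of a dendrite is null.
\end{lemma}

\begin{proof}
By \ref{D:reg}, cover the dendrite by finitely many open sets of diameter less
than $\eps$ with finite boundaries. Every connected set of diameter greater than
$\eps$ meets the union of these boundaries, which is a finite set.
\end{proof}

\begin{lemma}\label{L:common}
Let $S,T$ be subdendrites of a dendrite $D$ which contain a point $p$ and meet
the same component $B$ of $D\setminus\{p\}$. Then $S\cap T$ contains an arc.
\end{lemma}

\begin{proof}
Take $x\in S\cap B$ and $y\in T\cap B$. If $[p,x]$ and $[p,y]$ met only at $p$,
their union would be the arc $[x,y]$, which lies in $B$ and so misses $p$. Thus
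they share a point $z\ne p$, and $[p,z]\subseteq S\cap T$ by \ref{D:arc}.
\end{proof}

The next lemma is the usual Baire argument, cf.\ \cite{Sno90,Mur00}.

\begin{lemma}\label{L:baire}
Let $f$ be a continuous selfmap of a compact metric space $X$, and let
$W,O\subseteq X^2$ be open. Assume that $f^n(U)\times f^n(V)$ meets $O$ for
infinitely many $n$ whenever $U,V$ are nonempty open sets with
$U\times V\subseteq W$. Then the pairs $(x,y)\in W$ such that
$(f^n(x),f^n(y))\in O$ for infinitely many $n$ form a residual subset of $W$.
\end{lemma}

\begin{proof}
For every $N$, the set $W\cap\bigcup_{n\ge N}(f\times f)^{-n}(O)$ is open and
dense in $W$.
\end{proof}

On a singleton there is no Li-Yorke pair, and both conditions of
Theorem~\ref{T:main} hold. From now on, $(D,d)$ is a nondegenerate dendrite.

\section{Orbits of subdendrites}\label{S:orbits}

The first lemma holds for all dendrite maps. Its idea is that overlapping
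iterates of a subdendrite can pass completely across a point $c$ only in the
direction of the image of $c$.

\begin{lemma}\label{L:key}
Let $g\colon D\to D$ be continuous and let $E$ be a subdendrite with
$E\cap g(E)\ne\emptyset$. Then
\[
 \lim_{n\to\infty}\diam\Orb_g(g^n(E))\le 2s_g(E).
\]
\end{lemma}

\begin{proof}
The compact sets $\overline{\Orb_g(g^n(E))}$ decrease, so their diameters tend
to the diameter of their intersection $L$. Suppose that $a,b\in L$ and
$d(a,b)>2\eta$ for some $\eta>s_g(E)$. Choose $c\in[a,b]$ with $d(a,c)=d(b,c)$;
this distance exceeds $\eta$. By \ref{D:arc}, the points $a$ and $b$ lie in
different components $B_a$ and $B_b$ of $D\setminus\{c\}$.

Since $a\in L$, for infinitely many $n$ the set $g^n(E)$ meets the neighbourhood
$\{x\in B_a\colon d(x,c)>\eta\}$ of $a$ and has diameter less than $\eta$. For
these $n$ it misses $c$, and therefore lies in $B_a$. In the same way,
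$g^n(E)\subseteq B_b$ for infinitely many $n$. Consequently there is $n$ with
\[
 g^n(E)\not\subseteq B_a
 \qquad\text{and}\qquad
 g^{n+1}(E)\subseteq B_a.
\]
The connected set $g^n(E)$ meets $g^{n+1}(E)$, so it meets $B_a$ without being
contained in it. Hence $c\in g^n(E)$, and $g(c)\in g^{n+1}(E)\subseteq B_a$. By
symmetry also $g(c)\in B_b$, a contradiction.
\end{proof}

\begin{lemma}\label{L:meet}
Let $D$ be completely regular, $f\colon D\to D$ be generically chaotic and
$k\in\NNN$. Then any two $f^k$-invariant nondegenerate subdendrites $S,T$
intersect.
\end{lemma}

\begin{proof}
The set $S\times T$ has nonempty interior, so it contains a Li-Yorke pair
$(x,y)$. Uniform continuity of $f,\dots,f^k$ gives
$\liminf_n d(f^{kn}(x),f^{kn}(y))=0$. Thus the compact sets $S$ and $T$ are at
distance zero.
\end{proof}

\begin{lemma}\label{L:orbit}
Let $D$ be completely regular, $f\colon D\to D$ be generically chaotic and $E$
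be a nondegenerate subdendrite. Then $S_n=\overline{\Orb_f(f^n(E))}$ is an
invariant nondegenerate subdendrite for all large $n$, and
\[
 \lim_{n\to\infty}\diam S_n\le 4s_f(E).
\]
\end{lemma}

\begin{proof}
Since $E\times E$ contains a Li-Yorke pair, $s_f(E)>0$. So the sets $f^n(E)$ are
nondegenerate and, by Lemma~\ref{L:null}, not pairwise disjoint. Fix
$m\in\NNN_0$ and $k\in\NNN$ with $f^m(E)\cap f^{m+k}(E)\ne\emptyset$. Then
$f^n(E)$ meets $f^{n+k}(E)$ for all $n\ge m$, and hence the sets
\[
 K_n=\overline{\Orb_{f^k}(f^n(E))}\qquad(n\ge m)
\]
are $f^k$-invariant nondegenerate subdendrites. Lemma~\ref{L:key}, applied to
$g=f^k$ and to each of $f^m(E),\dots,f^{m+k-1}(E)$, gives
$\limsup_n\diam K_n\le 2s_f(E)$. By Lemma~\ref{L:meet}, any two of the sets
$K_n$ intersect. Therefore, for $n\ge m$, the invariant set
$S_n=K_n\cup\dots\cup K_{n+k-1}$ is a nondegenerate subdendrite of diameter at
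most $2\sup_{i\ge n}\diam K_i$.
\end{proof}

\section{Proof of Theorem~\ref{T:main}: (2) implies (1)}\label{S:21}

Generic $\eps$-chaos always implies generic chaos. So assume (2) and let
$f\colon D\to D$ be generically chaotic.

\step{1}{There is $\delta>0$ such that every invariant nondegenerate subdendrite
has diameter at least $\delta$.}

Suppose that $T_1,T_2,\dots$ are invariant nondegenerate subdendrites with
$\diam T_i\to0$. After passing to a subsequence, they converge to a point $p$.
Every invariant nondegenerate subdendrite meets all the $T_i$ by
Lemma~\ref{L:meet}, and hence contains $p$. In particular, $p\in T_i$ for all
$i$. As $p$ has finite order, we may pass to a further subsequence so that all
the $T_i$ meet exactly the same components of $D\setminus\{p\}$.

We claim that each of the open sets
\[
 G_i=\bigcup_{n=0}^\infty f^{-n}(\Int T_i)\qquad(i\in\NNN)
\]
meets every arc $E\subseteq T_1$. By Lemma~\ref{L:orbit}, there is an invariant
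nondegenerate subdendrite $S\subseteq\overline{\Orb_f(E)}\subseteq T_1$. It
contains $p$ and meets some component of $D\setminus\{p\}$. This component meets
$T_1$, hence also $T_i$. By Lemma~\ref{L:common} and complete regularity,
$S\cap T_i$ has nonempty interior. So the open set $\Int T_i$ meets
$\overline{\Orb_f(E)}$, and therefore meets $\Orb_f(E)$. This proves the claim.

Thus every $G_i$ is dense in the nonempty open set $\Int T_1$. By the Baire
theorem, $\bigcap_i(G_i\times G_i)$ contains a Li-Yorke pair $(x,y)$. But for
every $i$ the trajectories of $x$ and $y$ eventually stay in $T_i$. Hence
$d(f^n(x),f^n(y))\to0$, a contradiction.

\step{2}{The map $f$ is generically $\eps$-chaotic whenever $0<\eps<\delta/8$.}

Fix $\eta$ with $\eps<\eta<\delta/8$. Let $U,V\subseteq D$ be nonempty open sets
and $y\in V$. As $U$ contains an arc, Step~1 and Lemma~\ref{L:orbit} give
$s_f(U)\ge\delta/4>2\eta$. So for infinitely many $n$ some point of $f^n(U)$ is
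at distance greater than $\eta$ from $f^n(y)$. By Lemma~\ref{L:baire} with
$W=D^2$ and $O=\{(u,v)\colon d(u,v)>\eta\}$, the pairs $(x,y)$ with
$\limsup_n d(f^n(x),f^n(y))\ge\eta$ form a residual set. Its intersection with
the set of Li-Yorke pairs is residual and consists of $\eps$-Li-Yorke pairs.
\qed

\section{Maps into the interval}\label{S:interval}

Let $C\subseteq I$ be the Cantor ternary set. The components of $I\setminus C$
will be called \emph{gaps}. Define a continuous map $\tau\colon I\to I$,
vanishing exactly on $C$, by
\[
 \tau(t)=\sqrt{6\dist(t,C)}.
\]

\begin{lemma}\label{L:exact}
If $J\subseteq I$ is a nondegenerate interval, then $\tau^n(J)=I$ for all large
$n$.
\end{lemma}

\begin{proof}
Inside either half of a gap we have $|\tau'|=3/\tau\ge3$. So $\tau$ multiplies
the length of any interval disjoint from $C$ by at least $3/2$. As $C$ is
nowhere dense, it follows that all the intervals $\tau^n(J)$ are nondegenerate,
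and that one of them meets $C$. The next one contains $0$, and hence contains
$[0,t_k]$ for some $k\in\NNN_0$, where $t_k=3^{-k}/2$.

The point $t_k$ is the midpoint of the gap $(3^{-k-1},2\cdot3^{-k-1})$, so
$\tau(t_k)=\sqrt{2t_k}$. This gives $\tau(t_0)=1$ and
$\tau(t_k)\ge3t_k=t_{k-1}$ for $k\ge1$. Since $\tau(0)=0$, we obtain
$\tau^n([0,t_k])=I$ for all $n>k$.
\end{proof}

\begin{lemma}\label{L:extend}
Let $Y\subseteq D$ be closed, and let $h\colon Y\to I$ be continuous and
nonconstant on every nonempty open subset of $D$ contained in $Y$. Then $h$ has
a continuous extension $D\to I$ which is nonconstant on every nonempty open set.
\end{lemma}

\begin{proof}
Let $\EEe$ be the complete metric space of all continuous extensions $D\to I$ of
$h$, with the supremum metric. For a nonempty open set $U\subseteq D$, the
extensions which are nonconstant on $U$ form an open set $\EEe_U\subseteq\EEe$.
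By the Tietze theorem there is some $\psi_U\in\EEe_U$. Indeed, if $U\subseteq Y$
then any extension will do, and otherwise we can prescribe the values $0$ and
$1$ at two points of $U\setminus Y$. If $\psi\in\EEe\setminus\EEe_U$, then
$(1-t)\psi+t\psi_U\in\EEe_U$ for $0<t\le1$; so $\EEe_U$ is dense. Now let $U$
run through a countable base and apply the Baire theorem.
\end{proof}

\section{Proof of Theorem~\ref{T:main}: (1) implies (2)}\label{S:12}

Assume that (2) fails. We construct a generically chaotic map $f\colon D\to D$
which is generically $\eps$-chaotic for no $\eps>0$. Fix a transcendental number
$\theta\in(0,1)$ and put
\[
 Q_j=\{\theta^jr\colon r\in(0,1)\text{ is a dyadic rational}\}
 \qquad(j\in\NNN_0).
\]
These sets are pairwise disjoint, and their union $Q$ is countable and dense in
$(0,1)$.

\step{1}{There are a continuous map $\alpha\colon I\to D$ with nowhere dense
image $A$, and embeddings $\gamma_q\colon I\to D$ ($q\in Q$), such that
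$\gamma_q(0)=\alpha(q)$ and the sets $\gamma_q((0,1])$ lie in pairwise distinct
components $B_q$ of $D\setminus A$.}

If $D$ has a point $a$ of infinite order, let $\alpha$ be constant with value
$a$. Choose points $x_q$ in distinct components of $D\setminus\{a\}$, and let
$\gamma_q$ parametrize $[a,x_q]$.

Otherwise $D$ is not completely regular, so it contains a nowhere dense arc $A$.
Call $a\in A$ a \emph{root} if $[a,x]\cap A=\{a\}$ for some $x\notin A$. The
roots are dense in $A$. Indeed, a connected open set which meets $A$ contains a
point $x\notin A$ and an arc from $x$ to $A$, and the first point of this arc in
$A$ is a root. Choose a countable set $R$ of roots which is dense in $A$ and
omits the endpoints of $A$. By Cantor's theorem on countable dense orders, any
countable dense subset of $(0,1)$ can be carried onto any other by a
homeomorphism of $I$. So there is a homeomorphism $\alpha\colon I\to A$ with
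$\alpha(Q)=R$. Let $\gamma_q$ parametrize an arc which starts at $\alpha(q)$ and
has no other point in $A$, and let $B_q$ be the component of $D\setminus A$
containing $\gamma_q((0,1])$. If $B_q=B_{q'}$ for some $q\ne q'$, then
$B_q\cup\{\alpha(q),\alpha(q')\}$ is connected but does not contain the arc
$[\alpha(q),\alpha(q')]\subseteq A$, contrary to \ref{D:arc}.

In both cases we put $p=\alpha(0)$ and call the arcs $\gamma_q(I)$ \emph{teeth}.
By Lemma~\ref{L:null} applied to the sets $\gamma_q((0,1])$, the teeth form a
null family.

\step{2}{We define paths $\varphi_j\colon I\to D$ ($j\in\NNN_0$) starting at
$p$, whose images $Y_j$ are nondegenerate and satisfy $\diam Y_j\to0$.}

Let $\kappa\colon I\to I$ be the Cantor function. It is continuous,
$\kappa(0)=0$, it is constant on each gap, and its values on distinct gaps are
distinct dyadic rationals in $(0,1)$. Put
\[
 \varphi_j(t)=
 \begin{cases}
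  \alpha(\theta^j\kappa(t)) &\text{if } t\in C,\\
  \gamma_{\theta^j\kappa(t)}(\tau(t)) &\text{if } t\in I\setminus C.
 \end{cases}
\]
Thus $\varphi_j$ arises from the path $t\mapsto\alpha(\theta^j\kappa(t))$ by
replacing its constant value $\alpha(q)$ on each gap with a loop in the tooth
$\gamma_q(I)$, based at $\alpha(q)$. Distinct gaps use distinct teeth, and the
teeth form a null family. So $\varphi_j$ is a uniform limit of paths obtained by
finitely many replacements, and is continuous. The set $Y_j=\varphi_j(I)$
contains $\varphi_j(0)=p$ and $\varphi_j(1/2)\notin A$. Finally, as the sets
$Q_j$ are pairwise disjoint,
\[
 \diam Y_j\le\diam\alpha([0,\theta^j])+2\sup_{q\in Q_j}\diam\gamma_q(I)
 \longrightarrow0 .
\]

\step{3}{There are continuous maps $\psi_j\colon D\to I$ ($j\in\NNN_0$),
nonconstant on every nonempty open set, such that $\psi_j(A)=\{0\}$ and
$\psi_j\circ\varphi_j=\tau$.}

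Fix $j$ and define $h\colon A\cup Y_j\to I$ by $h=0$ on $A$ and
$h=\gamma_q^{-1}$ on $Y_j\cap\gamma_q(I)$ for $q\in Q_j$. This is consistent by
Step~1, and $h\circ\varphi_j=\tau$. Since $\varphi_j\colon I\to Y_j$ is a
quotient map by compactness, $h$ is continuous on $Y_j$, and hence on
$A\cup Y_j$. A nonempty open subset of $D$ contained in $A\cup Y_j$ is not
contained in $A$. So it meets a tooth $\gamma_q(I)$ with $q\in Q_j$ and contains
a subarc of it, on which $h$ is injective. Lemma~\ref{L:extend} now gives the
required extension $\psi_j$ of $h$.

\step{4}{We define the continuous map $f$.}

For $j\ge1$ put $V_j=\bigcup_{q\in Q_j}B_q$, and let $V_0$ be the union of all
the remaining components of $D\setminus A$. The nonempty open sets $V_j$
partition $D\setminus A$, and $Y_j\subseteq A\cup V_j$ for every $j\in\NNN_0$.
Set
\[
 f=\varphi_j\circ\psi_j\quad\text{on } A\cup V_j\qquad(j\in\NNN_0).
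\]
All these formulas give the value $p$ on $A$, so $f$ is well defined. It is
continuous on each open set $V_j$. If $U$ is an open neighbourhood of $p$,
choose $N$ with $Y_j\subseteq U$ for all $j>N$. Then
$\bigcap_{j\le N}(\varphi_j\circ\psi_j)^{-1}(U)$ is a neighbourhood of $A$ which
$f$ maps into $U$. So $f$ is continuous at the points of $A$ as well.

\step{5}{The map $f$ is generically chaotic, but it is not generically
$\eps$-chaotic for any $\eps>0$.}

The set $A\cup V_j$ is invariant, so on this set Step~3 gives
\begin{equation}\label{E:factor}
 f^{n+1}=\varphi_j\circ\tau^n\circ\psi_j\qquad(n\in\NNN_0).
\end{equation}
A nonempty open set $U\subseteq V_j$ has a nonempty connected open subset, so
$\psi_j(U)$ contains a nondegenerate interval. By \eqref{E:factor} and
Lemma~\ref{L:exact}, $f^n(U)=Y_j$ for all large $n$.

Consequently, for any $i,j\in\NNN_0$, Lemma~\ref{L:baire} applies to
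$W=V_i\times V_j$ and to every open set $O$ which meets $Y_i\times Y_j$. This
product contains $(p,p)$ and a pair $(z,p)$ with $z\ne p$. Taking for $O$ the
sets
\[
 \{(u,v)\colon d(u,v)<1/m\}\quad(m\in\NNN)
 \qquad\text{and}\qquad
 \{(u,v)\colon d(u,v)>d(z,p)/2\},
\]
we see that the Li-Yorke pairs are residual in $V_i\times V_j$. These countably
many open sets have the dense union $(D\setminus A)^2$, so $f$ is generically
chaotic.

On the other hand, given $\eps>0$, choose $j$ with $\diam Y_j<\eps$. By
\eqref{E:factor}, $f^n(V_j)\subseteq Y_j$ for all $n\ge1$. So the nonempty open
set $V_j\times V_j$ contains no $\eps$-Li-Yorke pair, and $f$ is not generically
$\eps$-chaotic. Hence (1) fails, and Theorem~\ref{T:main} is proved.
\qed

\begin{thebibliography}{99}

\bibitem{BFMOT}
A.~M. Blokh, R.~J. Fokkink, J.~C. Mayer, L.~G. Oversteegen and E.~D. Tymchatyn,
\emph{Fixed point theorems for plane continua with applications},
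Mem. Amer. Math. Soc. \textbf{224} (2013), no.~1053.

\bibitem{BMS23}
J.~Boro\'nski, P.~Minc and S.~\v Stimac,
\emph{On conjugacy between natural extensions of one-dimensional maps},
Ergodic Theory Dynam. Systems \textbf{43} (2023).

\bibitem{HM14}
L.~Hoehn and C.~Mouron,
\emph{Hierarchies of chaotic maps on continua},
Ergodic Theory Dynam. Systems \textbf{34} (2014), 1897--1913.

\bibitem{JO26}
D.~Jeli\'c and P.~Oprocha,
\emph{On limit sets and equicontinuity in the hyperspace of continua in
dimension one}, arXiv:2602.23264 (2026).

\bibitem{Kur68}
K.~Kuratowski, \emph{Topology, Vol.~II}, Academic Press, New York, 1968.

\bibitem{Mat13}
M.~Matviichuk, \emph{On the dynamics of subcontinua of a tree},
J. Difference Equ. Appl. \textbf{19} (2013); arXiv:1108.2354.

\bibitem{Mur00}
E.~Murinov\'a, \emph{Generic chaos in metric spaces},
Acta Univ. M. Belii Ser. Math. \textbf{8} (2000), 43--50.

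\bibitem{Nad92}
S.~B. Nadler, Jr., \emph{Continuum theory. An introduction},
Marcel Dekker, New York, 1992.

\bibitem{Pio85}
J.~Pi\'orek, \emph{On the generic chaos in dynamical systems},
Univ. Iagel. Acta Math. \textbf{25} (1985), 293--298.

\bibitem{Sno90}
\v L.~Snoha, \emph{Generic chaos},
Comment. Math. Univ. Carolin. \textbf{31} (1990), 793--810.

\bibitem{SST}
\v L.~Snoha, V.~\v Spitalsk\'y and M.~Tak\'acs,
\emph{Generic chaos on dendrites},
Ergodic Theory Dynam. Systems \textbf{42} (2022); arXiv:2102.00486.

\bibitem{Spi14}
V.~\v Spitalsk\'y,
\emph{Length-expanding Lipschitz maps on totally regular continua},
J. Math. Anal. Appl. \textbf{412} (2014), 12--28.

\bibitem{Tak16}
M.~Tak\'acs, \emph{Generic chaos on graphs},
J. Difference Equ. Appl. \textbf{22} (2016), 1--21.

\end{thebibliography}

\end{document}
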